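\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Fan}{\mathrm{Fan}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Procrastination Ratio of Every Task Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent with variable present bias walks through a task graph, multiplying the cost of its next step by a freshly drawn random factor. Gravin, Immorlica, Lucier and Pountourakis (2016) showed that, when this factor is at least $1$, the worst of all $n$-day task graphs is a fan. For a constant factor, Tang et al.\ (2017) gave a tight bound for the class of graphs that exclude a fan minor.

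We determine the worst-case procrastination ratio, over all edge weights, of \emph{every} task graph under \emph{every} bias distribution on $(0,\infty)$. It is given by an explicit recursion and depends on the graph only through the size of its largest directed fan. The proof shows that each weighted task graph is equivalent, in expected cost, to a lottery over the fans that it contains. We also find the growth rate of the ratio for every distribution, and the exact $n$-day worst case for arbitrarily correlated biases and for sophisticated agents. These results address all three open problems of Gravin et al.
\end{abstract}

\section{Introduction}

Someone who sets a long task usually knows its structure better than its costs. An instructor decides which assignments may be handed in late, but cannot tell how hard each will be for a given student. A manager fixes the milestones of a project before anyone knows how much work they require. Both would like to know how much procrastination their design permits, however the costs turn out.

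A standard explanation of procrastination is \emph{present bias}~\cite{Akerlof}: when comparing plans, an individual multiplies today's costs by a factor $b$. Kleinberg and Oren~\cite{KO} represent the possible plans as paths in a weighted acyclic \emph{task graph}. Gravin, Immorlica, Lucier and Pountourakis~\cite{GILP} let $b$ be drawn independently each day from a distribution $F$. They study the \emph{procrastination ratio}, which is the agent's expected cost divided by the cost of the best plan.

The main theorem of~\cite{GILP} concerns distributions on $[1,\infty)$. It says that the worst $n$-day task is a \emph{fan}, in which the agent repeatedly chooses between finishing at once and waiting for free. It follows that the ratio is at most $\sum_{i<n}z^i$, where $z=\sup_{p\ge1}p(1-F(p))$. This bound uses only the length of the task. A course with weekly deadlines receives the same guarantee as a course with one final deadline. The theorem also excludes days on which the agent is too eager, with $b<1$. Gravin et al.\ ask what happens when $b<1$ is allowed, which parameter of a graph is responsible for procrastination, and how an agent fares if it anticipates its own bias.

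Our main result (Theorem~\ref{thm:main}) gives the exact worst case for each graph and each distribution. The \emph{fan number} $\kappa(G)$ is the largest number of nodes on a directed path from which the goal can be reached without touching that path again. For every task graph $G$ and every distribution $F$ on $(0,\infty)$, we prove that the supremum of the procrastination ratio over all edge weights equals $R_{\kappa(G)}(F)$, where
\begin{equation}\label{eq:R}
R_1=1,\qquad
R_{k+1}=\sup_{p>0}\Big\{\max(1,1/p)\,F(p)+\max(1,p)\,\big(1-F(p)\big)\,R_k\Big\}.
\end{equation}
Thus a single integer ranks all task graphs, and the ranking is the same for all distributions. Restricting to $b\ge1$ and maximizing over $n$-day graphs recovers the worst case found in~\cite{GILP}. Taking $b>1$ constant recovers the excluded-minor theorem of Tang et al.~\cite{Tang}. The theorem also covers distributions that vary from node to node, and it determines the worst case of every nonnegative convex function of the relative cost.

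The proof cuts the agent's remaining work into thin slices. Each day, each slice is either completed or carried forward, according to whether the bias is below or above a price attached to that slice. A slice never moves downward in the pile of remaining work. On the other hand, whenever it faces a real choice, there is a route to the goal that stays below it. The nodes at which one slice faces choices therefore form a fan inside $G$, and the whole task is a lottery over such fans (Theorem~\ref{thm:lottery}).

We then solve recursion~\eqref{eq:R} asymptotically for every $F$ (Theorem~\ref{thm:growth}). For the uniform distribution on $[1,2]$, where the bounds stated in~\cite{GILP} are $\Omega(\sqrt n)$ and $O(n)$, we get $R_n\sim\sqrt{n/2}$. Eagerness can be costly as well: the uniform distribution on $(0,2)$ has mean $1$, yet $R_n=(n+1)/2$.

Finally, we consider two other kinds of agents, taking the worst case over all $n$-day graphs. For arbitrarily correlated biases the ratio equals the value of an adaptive pricing problem (Theorem~\ref{thm:corr}). Fans need not be worst in this setting, so independence cannot be dropped from our main theorem. For sophisticated agents we obtain a closed formula (Theorem~\ref{thm:soph}). It does not depend on $n\ge2$ if $b\ge1$ almost surely, and otherwise it is at least exponential in $n$.

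\subsection{Related work}

\paragraph{Behavioral Economics.}
The model of present bias used here is due to Akerlof~\cite{Akerlof} and is a special case of quasi-hyperbolic discounting~\cite{Laibson}. O'Donoghue and Rabin~\cite{OR} compare naive and sophisticated agents.

\paragraph{Graphical Model.}
Kleinberg and Oren~\cite{KO} proved that an exponential ratio forces a large fan minor. Tang et al.~\cite{Tang} proved the tight bound $b^{k-2}$ for a constant bias $b>1$ on graphs with no $k$-fan minor. They extract the minor from a path with shortcuts, which is essentially our directed fan, so the case of a constant $b>1$ in our upper bound is implicit in their proof. Their argument follows a single path with a single bias factor. The recursion of~\cite{GILP} handles random biases, but it redesigns the graph at every step. Our decomposition keeps track of both the distribution and the given graph.

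\paragraph{Other Forms of Bias.}
Kleinberg, Oren and Raghavan~\cite{KOR} showed that a sophisticated agent with constant bias $b>1$ has worst-case ratio $b$. They also showed that sophistication can be exponentially harmful when collecting rewards, which parallels what we find for $b<1$. Fomin, Fraigniaud and Golovach~\cite{FFG} allow a constant bias in either direction in combinatorial optimization problems. Uncertain biases appear in work on incentive design~\cite{AK} and on competition~\cite{SKM}. Random choices among equally attractive edges are studied in~\cite{DFI}, and structural parameters for the problem of guiding an agent in~\cite{BDIS}.

\paragraph{Techniques.}
A menu of lotteries for one buyer is a mixture of posted prices~\cite{Myerson,RZ}. The idea of viewing the edges out of a node as such a menu is due to Gravin et al.~\cite{GILP}. Lemma~\ref{lem:menu} is a form of this classical decomposition, normalized to handle biases on both sides of $1$. The new step is to chain these decompositions along the agent's path, with the slices kept in order of price.

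\section{Model}\label{sec:model}

A \emph{task graph} $G$ is a finite simple directed acyclic graph with nodes $s\ne t$, in which every node lies on an $s$--$t$ path. Its \emph{length} is the largest number of edges on such a path. A \emph{weighting} assigns a cost $w(vu)\ge0$ to each edge. We write $d(v)$ for the distance from $v$ to $t$, and consider only weightings with $d(s)>0$.

The agent starts at $s$ and takes one edge per day until it reaches $t$. At node $v$ it has a bias $b_v\in(0,\infty)$ and chooses an edge $vu$ that minimizes
\[
b_v\,w(vu)+d(u).
\]
Ties are broken by a fixed order on the edges out of $v$. Our results hold for every choice of these orders. Until Section~\ref{sec:other}, the biases are independent and $b_v$ has distribution function $F_v$. No node is visited twice, so the case $F_v=F$ for all $v$ is the model of i.i.d.\ daily biases.

Let $\rho$ be the agent's total cost divided by $d(s)$. The \emph{procrastination ratio} of a weighted graph is $\E[\rho]$, and the \emph{worst-case ratio} of $G$ is
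\[
\PR(G)=\sup_w\E[\rho]\in[1,\infty].
\]

\begin{definition}[Fan Number]
A \emph{fan} of size $k$ rooted at $v$ consists of a directed path $P$ that starts at $v$ and avoids $t$, called the \emph{spine}, and distinct \emph{marked} nodes $u_1,\dots,u_k$ in order along $P$, with $u_k$ the last node of $P$. Each $u_j$ must have an \emph{exit}: a path from $u_j$ to $t$ that meets $P$ only in $u_j$. Different exits may intersect. The \emph{fan number} $\kappa(G)$ is the largest size of a fan rooted at $s$.
\end{definition}

Every node other than $t$ forms a fan of size $1$, and $\kappa(G)$ is at most the length of $G$. If $vu$ is an edge, then adding $v$ to the front of a fan rooted at $u$ gives a fan rooted at $v$, because the exits avoid $v$ by acyclicity.

For a price $p$ we put
\[
c(p)=\max(1,1/p),\qquad g(p)=\max(1,p),
\]
with $c(\infty)=g(0)=1$. For $0<p<\infty$ we have $g(p)=p\,c(p)$ and $\min\{c(p),g(p)\}=1$. Think of one unit of work that costs $c(p)$ if completed today and becomes $g(p)$ units if carried forward. An agent completes it if $b<p$ and carries it forward if $b>p$. To record ties, we define an \emph{offer} to be a pair $(p,I)$, where $I$ is the set of biases that complete the work. If $0<p<\infty$, then $I$ is $(0,p)$ or $(0,p]$. The two remaining offers are $(0,\emptyset)$ and $(\infty,(0,\infty))$.

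\begin{definition}[Priced Fan]
A \emph{priced fan} is a fan with an offer $(p_j,I_j)$ at each marked node $u_j$, where $0<p_j<\infty$ for $j<k$ and $p_k=\infty$. Its \emph{cost} is the random variable
\begin{equation}\label{eq:X}
X=g(p_1)\cdots g(p_{\tau-1})\,c(p_\tau),
\end{equation}
where $\tau$ is the least $j$ with $b_{u_j}\in I_j$.
\end{definition}

\paragraph{Remark.}
The layered $n$-day graphs of~\cite{GILP} are task graphs of length $n$, so our results apply to them directly. Conversely, a weighted graph of length at most $n$ can be put in layered form without changing $\rho$. One copies each node once for every day on which it can be reached, and pads with free edges after $t$.

\section{Examples}\label{sec:examples}

We compute the fan number of three tasks. They show that it can be far smaller than either the length of the graph or the size of its largest fan minor.

\subsection{A Single Deadline}
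A student may write an essay on any of $n$ days. The graph is a path $s=u_1,\dots,u_n$ with an edge from each $u_j$ to $t$. All $n$ nodes can be marked, so $\kappa=n$. The same holds for the layered version in~\cite{GILP}, where the exits merge into a path of ``completed'' states. With a constant bias $b>1$, recursion~\eqref{eq:R} gives the familiar ratio $b^{n-1}$.

\subsection{A Project with Milestones}
A project has stages $G_1,\dots,G_r$, and the goal of each stage is the start of the next. If a spine contains one of these milestones, no earlier node has an exit, since every route from such a node to $t$ passes through the milestone. All marked nodes therefore lie in one stage, and $\kappa=\max_i\kappa(G_i)$. In particular, a milestone every $\ell$ days gives $\kappa\le\ell$, however long the project is.

\subsection{A Placement Test}
A language course has levels $v_1\to v_2\to\dots\to v_m=t$, where $m\ge2$. A student may prepare for a placement test and enter at any level, so there is an edge from $s$ to each $v_i$. This graph has length $m$. If directions are ignored, it is the single-deadline graph with $m$ days. However, only $s$ and the last node of a spine can have exits, so $\kappa=2$. For a constant bias $b>1$ the worst-case ratio is $b$, whereas the bounds in terms of length~\cite{GILP} and minors~\cite{Tang} are exponential in $m$.

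\section{Worst-Case Procrastination on a Given Graph}

We first decompose a weighted task graph into priced fans. We then use the decomposition to compute $\PR(G)$, and finally study how this quantity grows with the fan number.

\subsection{Task Graphs as Lotteries over Fans}

We begin with one decision. A \emph{menu} is a finite nonempty list of pairs $(w,d)\in[0,\infty)^2$. A bias $b$ chooses the first pair in the list that minimizes $bw+d$.

\begin{lemma}\label{lem:menu}
Given a menu, let $D$ be the minimum of $w+d$ over its pairs. One can assign an offer $(p(h),I(h))$ to each $h\in[0,D)$, constant on each of finitely many intervals, so that the following hold.
\begin{enumerate}
\item[(a)] For each $b>0$, the set $\{h: b\notin I(h)\}$ has the form $[0,x)$ with $0\le x\le D$, and the pair chosen by $b$ is
\[
w=\int_x^D c(p(h))\,dh,\qquad d=\int_0^x g(p(h))\,dh .
\]
\item[(b)] If $p(h)>0$, then the menu contains a pair with $d\le h$.
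\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that biases $b<b'$ choose $(w,d)$ and $(w',d')$. Adding the two optimality inequalities gives $(b'-b)(w'-w)\le0$, so $w'\le w$. If $w=w'$, they also give $d=d'$. Hence the distinct pairs that are ever chosen can be listed as $(w_0,d_0),\dots,(w_m,d_m)$ with $w_0>\dots>w_m$. They are chosen on consecutive nonempty intervals $J_0,\dots,J_m$ that partition $(0,\infty)$.

For $1\le j\le m$, let $\pi_j\in(0,\infty)$ be the common endpoint of $J_{j-1}$ and $J_j$. By continuity, both corresponding pairs are optimal at $\pi_j$, so $d_j-d_{j-1}=\pi_j(w_{j-1}-w_j)$. We may therefore define
\[
\lambda_j=\frac{w_{j-1}-w_j}{c(\pi_j)}=\frac{d_j-d_{j-1}}{g(\pi_j)}>0 .
\]
Telescoping gives
\begin{equation}\label{eq:tele}
w_i=w_m+\sum_{j>i}\lambda_jc(\pi_j),\qquad d_i=d_0+\sum_{1\le j\le i}\lambda_jg(\pi_j).
\end{equation}
Take $i$ with $1\in J_i$. Then $\pi_j\le1$ for $j\le i$ and $\pi_j\ge1$ for $j>i$. Hence $D=w_i+d_i=d_0+\sum_j\lambda_j+w_m$.

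Cut $[0,D)$, from left to right, into half-open intervals $H_0,\dots,H_{m+1}$ of lengths $d_0,\lambda_1,\dots,\lambda_m,w_m$. The first and last may be empty. Give them the prices $0,\pi_1,\dots,\pi_m,\infty$, and put $I(h)=J_0\cup\dots\cup J_{j-1}$ on $H_j$. These are valid offers. If $b\in J_i$, then $b\notin I(h)$ exactly on $H_0\cup\dots\cup H_i$, so (a) is~\eqref{eq:tele}. If $p(h)>0$, then $h\ge d_0$, which gives (b).
\end{proof}

Now fix a weighting. At each node $v\ne t$, apply the lemma to the pairs $(w(vu),d(u))$, for which $D=d(v)$. Denote the resulting offers by $(p_v(h),I_v(h))$. We regard $h\in[0,d(v))$ as the height of a slice in the pile of remaining work. If the slice is carried forward, its new height is
\[
Y_v(h)=\int_0^h g(p_v(q))\,dq .
\]
Suppose that $b\notin I_v(h)$ and that $b$ chooses the edge $vu$. Then Lemma~\ref{lem:menu}(a) and $g\ge1$ give
\begin{equation}\label{eq:up}
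h\le Y_v(h)<d(u).
\end{equation}
So we can define the eventual cost of the slice, per unit of thickness, by
\[
X_v(h)=
\begin{cases}
c(p_v(h)) & \text{if } b_v\in I_v(h),\\
g(p_v(h))\,X_u(Y_v(h)) & \text{otherwise, where $vu$ is the edge chosen by $b_v$.}
\end{cases}
\]
This is a step function of $h$, determined by the path that the agent takes from $v$. The next lemma involves no probability.

\begin{lemma}\label{lem:slices}
For every realization of the biases, the total cost paid by an agent starting at $v$ is $\int_0^{d(v)}X_v(h)\,dh$.
\end{lemma}

\begin{proof}
We use induction in reverse topological order. At $t$ both sides are zero. At $v\ne t$, let $vu$ be the chosen edge and let $x$ be as in Lemma~\ref{lem:menu}(a). The integral over $[x,d(v))$ is $w(vu)$. The map $Y_v$ is a piecewise linear bijection from $[0,x)$ onto $[0,d(u))$ with slope $g(p_v(h))$. Hence the integral over $[0,x)$ equals $\int_0^{d(u)}X_u(h')\,dh'$, which is the cost paid from $u$.
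\end{proof}

\begin{theorem}\label{thm:lottery}
Fix a weighted task graph $G$ and independent biases. There is a finitely supported lottery over priced fans of $G$ rooted at $s$ with the following property. If $X$ is the cost of a fan drawn from the lottery, independently of the biases, then
\[
\E[\rho]=\E[X]\qquad\text{and}\qquad \E[\Phi(\rho)]\le\E[\Phi(X)]
\]
for every convex function $\Phi$ on $(0,\infty)$.
\end{theorem}

\begin{proof}
In this proof all priced fans use only the finitely many offers $(p_v(h),I_v(h))$. We prove the following statement in reverse topological order.
\begin{quote}
$(*)$ For every $v$ and $h\in[0,d(v))$, the law of $X_v(h)$ is a mixture of the cost laws of priced fans that are rooted at $v$ and have their spines in $\{u: d(u)>h\}$.
\end{quote}
There is nothing to prove at $t$. Let $v\neq t$ and write $(p,I)=(p_v(h),I_v(h))$. If $p=\infty$, then $X_v(h)=1$, which is the cost of the fan consisting of $v$ alone.

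Suppose that $p<\infty$. Put $h'=Y_v(h)$ and $\theta=\Pr[b_v\in I]$. Let $N$ be the nonempty set of out-neighbors chosen by some bias outside $I$. Let $\nu$ be the law on $N$ of the chosen neighbor given $b_v\notin I$, or any law on $N$ if $\theta=1$. For $u\in N$, the variable $X_u(h')$ depends only on biases at nodes reachable from $u$, so it is independent of $b_v$. Thus $X_v(h)$ equals $c(p)$ with probability $\theta$, and otherwise is distributed as $g(p)X_u(h')$ with $u$ drawn from $\nu$.

By induction, each $X_u(h')$ is a mixture over priced fans rooted at $u$ whose spine nodes have distance greater than $h'$. Add $v$ to the front of each spine. Since $h'\ge h$ by~\eqref{eq:up} and $d(v)>h$, every node of each new spine has distance greater than $h$.

\textbf{Case 1: $p=0$.} Here $\theta=0$ and $g(p)=1$. Leaving $v$ unmarked gives the required mixture.

\textbf{Case 2: $p>0$.} By Lemma~\ref{lem:menu}(b), $v$ has an out-neighbor at distance at most $h$. Move to that neighbor and follow a shortest path to $t$. Distances do not increase along a shortest path, so every node after $v$ on this route has distance at most $h$. The route is therefore an exit for $v$ in each of the new fans. Mark $v$ and give it the offer $(p,I)$. The cost of the new fan is $c(p)$ if $b_v\in I$. Otherwise it is $g(p)$ times the cost of the old fan, which is independent of $b_v$. This gives the required mixture and proves $(*)$.

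Now draw $h$ uniformly from $[0,d(s))$, independently of the biases. There are finitely many priced fans under consideration, each with a finitely supported cost law, so the mixtures of these laws form a polytope. By $(*)$, the law of $X_s(h)$ is an average of points of this polytope and hence belongs to it. This defines the lottery. Lemma~\ref{lem:slices} says that $\rho$ is the conditional expectation of $X_s(h)$ given the biases. The equality follows by taking expectations, and the inequality follows from Jensen's inequality.
\end{proof}

\subsection{Worst-Case Weights}

For a distribution $F$ on $(0,\infty)$, define
\[
\alpha(p)=c(p)F(p),\qquad \beta(p)=g(p)(1-F(p)),\qquad T_F(R)=\sup_{p>0}\{\alpha(p)+\beta(p)R\},
\]
with $T_F(\infty)=\infty$. Recursion~\eqref{eq:R} reads $R_{k+1}=T_F(R_k)$. Letting $p\to0$ shows that $T_F(R)\ge R$, so $R_k(F)$ is nondecreasing in $k$.

\begin{theorem}\label{thm:main}
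For every task graph $G$ and every distribution $F$ on $(0,\infty)$, the worst-case ratio under i.i.d.\ biases with law $F$ is
\[
\PR(G)=R_{\kappa(G)}(F).
\]
More generally, for independent biases $b_v\sim F_v$,
\begin{equation}\label{eq:nonid}
\PR(G)=\max\; T_{F_{u_1}}\circ\dots\circ T_{F_{u_{k-1}}}(1),
\end{equation}
where the maximum is over fans rooted at $s$, with marked nodes $u_1,\dots,u_k$. For every convex $\Phi:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:convex}
\sup_w\E[\Phi(\rho)]=\sup\,\E[\Phi(X)],
\end{equation}
where $X$ ranges over the costs of priced fans of $G$ rooted at $s$.
\end{theorem}

\begin{proof}
We start with~\eqref{eq:convex}. Theorem~\ref{thm:lottery} gives the inequality $\le$. For the reverse inequality, fix a priced fan of size $k$. For each $j<k$, move $p_j$ slightly to a point that is not an atom of $F_{u_j}$. Move it downward if $I_j=(0,p_j)$ and upward if $I_j=(0,p_j]$. The $k$ possible outcomes in~\eqref{eq:X} and their probabilities change arbitrarily little, and $\Phi$ is continuous. So we may assume that no price is an atom.

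Choose an exit for each marked node, and put $D_j=g(p_1)\cdots g(p_{j-1})$. Assign weights as follows:
\begin{itemize}
\item the first edge of the exit of $u_j$ gets weight $D_jc(p_j)$;
\item all spine edges, and all other edges of the exits, get weight $0$;
\item every remaining edge of $G$ gets a weight $L$ that exceeds all the weights above.
\end{itemize}
These rules do not conflict. A spine edge has both ends on the spine, the first edge of the $j$th exit has only its tail $u_j$ there, and later exit edges have neither end there.

Exit nodes off the spine have distance $0$. Since $\min\{D_jc(p_j),D_{j+1}\}=D_j$, backward induction shows that a spine node has distance $D_j$, where $u_j$ is the first marked node at or after it. In particular, $d(s)=1$.

Consider the event that all biases exceed $D_k/L$. On this event the agent takes no edge of weight $L$ from the spine. Indeed, before $u_k$ the next spine edge has perceived cost at most $D_k<bL$, and at $u_k$ the exit has perceived cost $bD_k<bL$. At $u_j$ with $j<k$, the agent compares $bD_jc(p_j)$ with $D_jg(p_j)$. It therefore exits if $b<p_j$ and continues if $b>p_j$. After the first edge of an exit it is at distance $0$, and it pays nothing more by Lemma~\ref{lem:slices}. Hence $\rho=X$ almost surely on this event. Its probability tends to $1$ as $L\to\infty$. As $\Phi\ge0$ and $X$ takes finitely many values, \eqref{eq:convex} follows.

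Now take $\Phi(x)=x$. By the perturbation above, it suffices to consider offers with $I_j=(0,p_j]$. For a fan of size at least $2$, independence gives $\E[X]=\alpha(p_1)+\beta(p_1)\E[X']$. Here $\alpha$ and $\beta$ refer to $F_{u_1}$, and $X'$ is the cost of the fan with $u_1$ unmarked. Taking the supremum over the prices from last to first gives~\eqref{eq:nonid}. This remains valid when the supremum of $\E[X']$ is infinite, since $\beta(p_1)>0$ for small $p_1$.

If $F_v=F$ for all $v$, a fan of size $k$ contributes $R_k(F)$ to~\eqref{eq:nonid}, and the maximum occurs at $k=\kappa(G)$.
\end{proof}

Taking $\Phi(x)=x^r$ with $r\ge1$, the same computation gives the worst-case $r$th moment of $\rho$: replace $c$ and $g$ by $c^r$ and $g^r$ in the recursion. The decomposition also gives a finer bound when the weights are known.

\begin{corollary}
Fix a weighting and i.i.d.\ biases with law $F$. Let $\kappa_h$ be the largest size of a fan rooted at $s$ whose spine nodes all have distance greater than $h$. Then
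\[
\E[\rho]\le\frac1{d(s)}\int_0^{d(s)}R_{\kappa_h}(F)\,dh .
\]
\end{corollary}

\begin{proof}
A priced fan of size $k$ has expected cost at most $R_k(F)$. So statement $(*)$ gives $\E[X_s(h)]\le R_{\kappa_h}(F)$. Integrate and apply Lemma~\ref{lem:slices}.
\end{proof}

\subsection{Growth of the Ratio for a Bias Distribution}

It remains to estimate $R_k(F)$. We use two parameters,
\[
z=\sup_{p\ge1}p(1-F(p)),\qquad y=\sup_{p>0}\alpha(p)\ge1 .
\]
The first is the parameter of~\cite{GILP} and measures the upper tail. The second measures the mass near zero, and equals $1$ when $b\ge1$ almost surely. If either is infinite, then $R_k=\infty$ for all $k\ge2$. Below we read $1/0$ as $\infty$.

\begin{theorem}\label{thm:growth}
Suppose that $y$ and $z$ are finite.
\begin{enumerate}
\item[(a)] If $z>1$, then $R_k/z^{k-1}$ converges to a limit in $[1,\,1+y/(z-1)]$.
\item[(b)] If $z\le1$, then $(1-1/e)M_k\le R_{k+1}\le 2M_k$ for every $k\ge1$, where
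\[
M_k=\sup_{p>0}\ \alpha(p)\min\Big\{k,\frac1{1-\beta(p)}\Big\}\le yk.
\]
\item[(c)] If $z\le1$ and $b_{\min}$ is the infimum of the support of $F$, then
\[
\lim_{k\to\infty}R_k=\max\Big\{\frac1{b_{\min}},\ \sup_{p\ge1,\;F(p)>0}\frac{F(p)}{1-p(1-F(p))}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\sup\beta=z$, so $zR\le T_F(R)\le zR+y$. The sequence $R_k/z^{k-1}$ starts at $1$, and its $k$th increment lies in $[0,yz^{-k}]$. Summing the increments proves the claim.

(b) Here $\beta\le1$ everywhere. Unrolling the recursion gives
\[
R_{k+1}=\sup_{p_1,\dots,p_k}\Big\{\sum_{j=1}^k\alpha(p_j)Q_{j-1}+Q_k\Big\},\qquad Q_j=\prod_{i\le j}\beta(p_i).
\]
For the lower bound, use one price throughout and the inequality $\sum_{j=0}^{k-1}\beta^j\ge(1-1/e)\min\{k,1/(1-\beta)\}$. This follows from $\beta^k\le e^{-k(1-\beta)}$ and $1-e^{-x}\ge(1-1/e)\min\{x,1\}$. For the upper bound, note that $\alpha(p)\le M_k(1/k+1-\beta(p))$ and $M_k\ge y\ge1$. By telescoping, the expression in braces is at most $M_k+M_k(1-Q_k)+Q_k\le2M_k$.

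(c) Let $M$ be the supremum of $\alpha(p)/(1-\beta(p))$ over prices with $F(p)>0$. Letting $p\to\infty$ shows that the prices $p\ge1$ already contribute at least $1$. For $p<1$ the quotient is $1/p$. Hence $M$ equals the stated maximum. Using one price throughout gives $\lim R_k\ge M$. Conversely, if $M<\infty$, then $\alpha(p)+\beta(p)M\le M$ for all $p$, and $R_k\le M$ by induction.
\end{proof}

For some distributions the recursion can be solved directly.
\begin{enumerate}
\item For a constant bias $b\ge1$ we have $T_F(R)=bR$, so $\PR(G)=b^{\kappa(G)-1}$. For a constant $b<1$ we have $T_F(R)=\max\{R,1/b\}$, so $\PR(G)=1/b$ whenever $\kappa(G)\ge2$.
\item For any $F$ on $[1,\infty)$ we have $T_F(R)\le\max\{R,1+zR\}$. Hence $\PR(G)\le\sum_{i=0}^{\kappa(G)-1}z^i$. This is the bound of~\cite{GILP} with the number of days replaced by the fan number.
\item For the uniform distribution on $[1,2]$, the price $1+\eps$ with $\eps\in[0,1]$ yields $\eps+(1-\eps^2)R$. So $T_F(R)=R+1/(4R)$. Then $R_{k+1}^2=R_k^2+\frac12+\frac1{16R_k^2}$, and $R_k\sim\sqrt{k/2}$.
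\item For the uniform distribution on $(0,2)$, a price $p\le1$ yields $\frac12+(1-\frac p2)R$, and a price $p\ge1$ yields at most $1+\frac R2$. So $T_F(R)=R+\frac12$ for $R\ge1$, and $R_k=(k+1)/2$. This is unbounded although $z=\frac12$, which by item~2 cannot happen when $b\ge1$.
\end{enumerate}

\section{Special Task Graphs}

We apply the main theorem to graphs that exclude a fan minor, and then consider graphs whose fan number is as large as their length permits.

\subsection{Excluded Minors}

Let $\Fan_k$ be the undirected graph formed by a path on $k$ nodes and one further node adjacent to all of them. The next result extends the theorem of Tang et al.~\cite{Tang} from a constant bias to every distribution.

\begin{corollary}
Let $k\ge2$ and let the biases be i.i.d.\ with law $F$. Among task graphs whose underlying undirected graph has no $\Fan_k$ minor, the maximum of $\PR(G)$ is $R_{k-1}(F)$.
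\end{corollary}

\begin{proof}
Suppose that $\kappa(G)\ge k$. Cut the spine of a largest fan into $k$ subpaths, each containing a marked node. The exits, with their first nodes removed, form a connected set because they all contain $t$. This set is disjoint from the spine and adjacent to each subpath, so we have a $\Fan_k$ minor. Excluding the minor therefore forces $\kappa(G)\le k-1$. The single-deadline graph with $k-1$ days has fan number $k-1$ and too few nodes to contain the minor. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Maximum Fan Number}

For a constant bias $b>1$, a graph of length $n$ is as bad as the worst $n$-day graph exactly when $\kappa(G)=n$. Such graphs are hard to recognize. Unless $\mathrm{P}=\mathrm{NP}$, there is thus no exact formula for $\PR(G)$ that can be evaluated in polynomial time.

\begin{claim}
Deciding whether $\kappa(G)$ equals the length of $G$ is NP-complete. Hence computing $\PR(G)$ is NP-hard, even for the constant bias $2$.
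\end{claim}

\begin{proof}
A fan with its exits is a certificate, and the length of an acyclic graph is computable in polynomial time. For hardness, take a CNF formula with $m$ clauses and variables $x_1,\dots,x_N$. Create a path $s=q_1\to\dots\to q_m\to r_0$. For each $i$, add the paths $r_{i-1}\to x_i\to r_i$ and $r_{i-1}\to\bar x_i\to r_i$. Add an edge from $q_j$ to each literal of clause $j$. Finally, add an edge to $t$ from every literal and every $r_i$.

The graph has length $n=m+2N+1$. A spine with $n$ nodes contains every $q_j$, every $r_i$, and exactly one literal of each variable. Such spines correspond to truth assignments, with the literals off the spine declared true. Each $r_i$ and each literal on the spine has its edge to $t$ as an exit. The node $q_j$ has an exit if and only if clause $j$ contains a true literal. So $\kappa(G)=n$ if and only if the formula is satisfiable. For the constant bias $2$ we have $\PR(G)=2^{\kappa(G)-1}$.
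\end{proof}

\section{Other Agents}\label{sec:other}

We now drop, in turn, the independence of the biases and the naivety of the agent. In both cases we compute the worst case over all weighted task graphs of length at most $n$.

\subsection{Correlated Biases}

Let the daily biases $b_1,\dots,b_n$ have an arbitrary joint law on $(0,\infty)^n$. A \emph{pricing policy} consists of measurable functions $p_i=p_i(b_1,\dots,b_{i-1})\in(0,\infty)$ for $i<n$, together with $p_n=\infty$. Its cost $X$ is given by~\eqref{eq:X}, with $\tau$ the least $i$ such that $b_i\le p_i$. A policy sees the past biases, while a task graph sees only the agent's past choices. It turns out that a graph can learn the biases at negligible expense.

\begin{theorem}\label{thm:corr}
For every joint law of the biases, the supremum of $\E[\rho]$ over weighted task graphs of length at most $n$ equals the supremum of $\E[X]$ over pricing policies.
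\end{theorem}

\begin{proof}
\textbf{Upper bound.} Fix a weighted graph and a height $h\in[0,d(s))$. Lemma~\ref{lem:slices} holds for every realization, so it suffices to bound $\E[X_s(h)]$. Until the slice is completed, its offer on day $i$ is a function of $b_1,\dots,b_{i-1}$. If it survives to day $n$, the current node has a single edge, leading to $t$, so the price is $\infty$. Use the price $1$ on any days $i<n$ after completion.

We turn these offers into a policy. On days $i<n$, replace the price $0$ by $\eps$ and the price $\infty$ by $1/\eps$. Replace any other price $p$ whose set is $I=(0,p)$ by $(1-\eps)p$. For each fixed bias sequence and all small $\eps$, this policy stops on the day that the slice is completed. Its cost therefore tends to $X_s(h)$ as $\eps\to0$, and Fatou's lemma gives the bound.

\textbf{Lower bound.} We first simplify a given policy. Each simplification uses policies whose costs converge almost surely to the given cost. By Fatou's lemma, this does not reduce the supremum.

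Multiplying all prices by $1+\eps$ and letting $\eps\downarrow0$ gives pointwise convergence of the cost. For all but countably many $\eps$, the new policy is \emph{tie-free}, meaning that $\Pr[b_i=p_i]=0$ for all $i$. So assume that the policy is tie-free.

Next, take increasing finite sets $\Gamma\subset(0,\infty)$ that have dense union and contain no atom of any $b_i$. Each $\Gamma$ cuts $(0,\infty)$ into intervals, which we call cells. Replace $p_i/(1+p_i)$ by its conditional expectation given the cells of $b_1,\dots,b_{i-1}$, using the value $1/2$ on combinations of cells of probability zero. By martingale convergence, the resulting prices tend to $p_i$ almost surely. The costs converge too, because the limit policy is tie-free. After one more multiplication by $1+\eps$, we may assume that the policy is tie-free and depends on past biases only through the cells of one finite set $\Gamma$.

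Fix $\eta\in(0,1)$. We build a tree rooted at $s$ in which each node has a prescribed positive distance, starting with $1$ at $s$. Each node for day $i$ will determine the cells of $b_1,\dots,b_{i-1}$, and hence the price $p_i$. Consider a node $v$ for day $i<n$, with prescribed distance $D$. List $\Gamma\cup\{p_i\}$ as $\pi_1<\dots<\pi_m$. Choose positive numbers $\lambda_0,\dots,\lambda_m$ with sum $D$, such that $\lambda_j\ge(1-\eta)D$ for the index $j$ with $\pi_j=p_i$. Give $v$ children $v_0,\dots,v_m$, with edge weights and prescribed distances
\[
w(vv_l)=\sum_{j>l}\lambda_jc(\pi_j),\qquad d(v_l)=\lambda_0+\sum_{1\le j\le l}\lambda_jg(\pi_j).
\]
A node for day $n$ has one edge, to $t$, whose weight is its prescribed distance.

Passing from $v_{l-1}$ to $v_l$ changes the perceived cost by $\lambda_lc(\pi_l)(\pi_l-b)$. At $b=1$ the minimum perceived cost is therefore $\lambda_0+\sum_{j\ge1}\lambda_j=D$, so by backward induction the prescribed distances are the true ones. Almost surely $b_i$ equals none of the $\pi_j$. The agent then chooses the child $v_l$ with $\pi_l<b_i<\pi_{l+1}$, where $\pi_0=0$ and $\pi_{m+1}=\infty$. This child determines the cell of $b_i$, as required.

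If $b_i>p_i$, the new distance is at least $(1-\eta)g(p_i)D$. If $b_i<p_i$, the agent pays at least $(1-\eta)c(p_i)D$ on that day. Hence $\rho\ge(1-\eta)^nX$ almost surely. Letting $\eta\to0$ completes the proof.
\end{proof}

For example, let $n=3$ and let the bias be drawn once, uniformly from $\{3,4\}$, and then kept. Take $p_1$ just below $3$ and $p_2$ just below $b_1$. By Theorem~\ref{thm:corr}, some graphs of length at most $3$ have ratio arbitrarily close to $3\cdot3.5=10.5$ or above it.

In contrast, consider a priced fan of size $3$. If bias $3$ passes both finite prices, then both are at most $3$ and the cost is at most $9$. If it stops at the first marked node, the expected cost is at most $(1+16)/2$. If it stops at the second, the expected cost is at most $(3+12)/2$. Smaller fans cost at most $4$. No fan exceeds $9$, so Theorems~\ref{thm:lottery} and~\ref{thm:main} fail without independence.

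\subsection{Sophisticated Agents}

We return to i.i.d.\ biases with law $F$. Extending the definition in~\cite{KOR}, a \emph{sophisticated} agent knows $F$ and evaluates each node by the expected cost that it will really pay from there. Thus $C(t)=0$, the agent at $v$ chooses an edge $vu$ minimizing $b_vw(vu)+C(u)$, and $C(v)$ is the expectation of $w(vu)+C(u)$ for the chosen edge. Define
\[
A=\sup_{p>0}\{F(p)+p(1-F(p))\},\qquad B=\sup_{p>0}\{F(p)/p+1-F(p)\}.
\]
Both are at least $1$, and $R_2(F)=\max\{A,B\}$.

\begin{theorem}\label{thm:soph}
For $n\ge2$, the supremum of $C(s)/d(s)$ over weighted task graphs of length at most $n$ is $\max\{A,B\}\cdot B^{n-2}$.
\end{theorem}

\begin{proof}
For the upper bound we may assume that $A$ and $B$ are finite. At a node $v\ne t$, apply Lemma~\ref{lem:menu} to the pairs $(w(vu),C(u))$. Taking expectations in part (a) gives $C(v)=\int_0^De(h)\,dh$. Here $e(h)=1$ if $p(h)\in\{0,\infty\}$. Otherwise, writing $p=p(h)$ and $\theta=\Pr[b\in I(h)]$,
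\[
e(h)=\theta c(p)+(1-\theta)g(p)=c(p)\big(\theta+p(1-\theta)\big)=g(p)\big(\theta/p+1-\theta\big).
\]
The number $\theta$ is $F(p)$ or its left limit. Hence $e(h)\le Ac(p)$ whenever $p>0$, and $e(h)\le Bg(p)$ whenever $p<\infty$.

Let $(w',C')$ be the pair chosen by the bias $A/B$, and let $x$ be its cutoff in Lemma~\ref{lem:menu}(a). Prices are finite on $[0,x)$ and positive on $[x,D)$. So $C(v)\le BC'+Aw'$. By the choice of this pair, every edge $vu$ satisfies
\[
C(v)\le A\,w(vu)+B\,C(u).
\]
Put $S_1=1$ and $S_\ell=\max\{A,BS_{\ell-1}\}$. We claim that $C(v)\le S_\ell\,d(v)$ whenever all paths from $v$ to $t$ have at most $\ell$ edges. This is clear for $\ell=1$. The inductive step follows by taking $vu$ on a shortest path. Since $S_n=\max\{A,B\}B^{n-2}$, the upper bound follows.

For the lower bound, note that sophisticated and naive agents act identically on graphs of length $2$. Theorem~\ref{thm:main} therefore settles $n=2$. Now take any weighted graph with start $s'$, and a price $p<1$ that is not an atom of $F$. Add a new start $s$, with a free edge to $s'$ and an edge of weight $C(s')/p$ to $t$. Since $C(s')\ge d(s')$, we have $d(s)=d(s')$. The agent takes the edge to $t$ when $b<p$, so
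\[
C(s)=\big(F(p)/p+1-F(p)\big)\,C(s').
\]
The expression in parentheses is right-continuous in $p$. It is at least $1$ for $p<1$ and at most $1$ for $p\ge1$. Its supremum over non-atoms $p<1$ is thus $B$. Repeating the construction $n-2$ times completes the proof.
\end{proof}

If $b\ge1$ almost surely, then $B=1$, and the worst-case ratio is $1+\sup_{p\ge1}(p-1)(1-F(p))$ for every $n\ge2$. For a constant bias this is the value $b$ found in~\cite{KOR}. If $\Pr[b<1]>0$, then $B>1$, and the ratio is at least exponential in $n$.

\section{Conclusions and Open Problems}

Under independent biases, a weighted task graph has the same expected relative cost as a lottery over its own fans. For i.i.d.\ biases, its worst-case procrastination ratio is therefore exactly $R_{\kappa(G)}(F)$, for every distribution on $(0,\infty)$. For correlated biases and for sophisticated agents we found the exact worst case over graphs of a given length, but not for each graph separately. We close with three questions.
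\begin{enumerate}
\item Is there a formula for the worst-case ratio of a given graph when the biases form a Markov chain, or when a sophisticated agent can have $b<1$?
\item Gravin et al.\ also study weightings with bounded or monotone distances. What is the exact worst case on a given graph under these restrictions?
\item How well can the fan number be approximated in polynomial time?
\end{enumerate}

\end{document}
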